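# Recovering Γ from the interval exchange group IE(Γ) by counting conjugates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanner proved that the interval exchange group $IE(\Gamma)$, and also its derived subgroup, determines the dense subgroup $\Gamma$ as a subset of $\mathbb R$. His proof uses a spatial reconstruction theorem and operator K-theory. We give a short proof that uses neither. The number of conjugates of a small element of order three needed to write another element of order three is the ratio of the lengths of their supports, up to an error of at most 2. Isomorphisms therefore preserve these lengths, and the lengths generate $3\Gamma$. We also prove the groupoid and C\*-algebra parts of Tanner's theorem, using only textbook K-theory.

## 1. Introduction

Throughout, $\Gamma$ and $\Gamma'$ are dense subgroups of $\mathbb R$ containing $1$.

A *$\Gamma$-interval* is an interval $[a,b)\subseteq[0,1)$ with $a,b\in\Gamma$. A *$\Gamma$-set* is a finite union of $\Gamma$-intervals. A *$\Gamma$-map* is a bijection between $\Gamma$-sets that cuts its domain into finitely many $\Gamma$-intervals and translates each by an element of $\Gamma$. The group $IE(\Gamma)$ consists of the $\Gamma$-maps of $[0,1)$ onto itself, and $D(\Gamma)$ is its derived subgroup.

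Let $\mathbb R_\Gamma$ be the line with each $a\in\Gamma$ replaced by two points $a_-<a_+$, with the order topology. Let $\mathcal G_\Gamma$ be the restriction of the transformation groupoid $\Gamma\ltimes\mathbb R_\Gamma$ to $[0_+,1_-]$. Our $IE(\Gamma)$, with breakpoints as well as translations in $\Gamma$, is the topological full group of $\mathcal G_\Gamma$. This is the group classified in [T, §3].

**Classification theorem (Tanner [T]).** *For countable $\Gamma,\Gamma'$, the following are equivalent.*

1. *$\Gamma=\Gamma'$ as subsets of $\mathbb R$.*
2. *$IE(\Gamma)\cong IE(\Gamma')$.*
3. *$D(\Gamma)\cong D(\Gamma')$.*
4. *$\mathcal G_\Gamma\cong\mathcal G_{\Gamma'}$ as topological groupoids.*
5. *$C_r^*(\mathcal G_\Gamma)\cong C_r^*(\mathcal G_{\Gamma'})$.*
6. *These two algebras have isomorphic Elliott invariants.*

### Previous proofs

Tanner obtains (3)⇒(4) from Matui's isomorphism theorem [M], which reconstructs a groupoid from the derived subgroup of its topological full group. He obtains (6)⇒(1) from Li's computation of K-theory and traces [L].

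As Tanner notes, the classification of the groups for finitely generated $\Gamma$ also follows from Matte Bon's rigidity theory [MB, Theorem 10.3]. For $\Gamma\subseteq\mathbb Q$ the groups are diagonal limits of symmetric and alternating groups, classified in [KS]; see also [LNS].

The shortest route to (3)⇒(1) that I know from existing tools is to apply Rubin's theorem, which has a streamlined proof in [BEM]. It gives an equivariant homeomorphism between the two Cantor sets. One then shows that each action has a unique invariant probability measure, and reads off $\Gamma$ from the measures of clopen sets. This avoids K-theory, but still has to reconstruct the open sets and points of a space from an abstract group.

### What is new

We remove the reconstruction step. Write $|U|$ for the length of a $\Gamma$-set $U$. For $f\in IE(\Gamma)$, put
$$\operatorname{supp}f=\{x:fx\ne x\},\qquad |f|=|\operatorname{supp}f|.$$

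**Theorem A.** *Let $D(\Gamma)\le G\le IE(\Gamma)$ and $D(\Gamma')\le G'\le IE(\Gamma')$, and let $\varphi:G\to G'$ be an isomorphism. Then $|\varphi(g)|=|g|$ for every $g\in G$ of order three, and $\Gamma=\Gamma'$.*

The proof, in Section 2, is the main contribution. It quotes no outside result and uses only cutting of intervals and division with remainder. It does not need the simplicity of $D(\Gamma)$. It also covers uncountable $\Gamma$ and all intermediate groups at no extra cost.

Condition (6) is itself a statement about K-theory. For it we need the following theorem.

**Theorem B (Li [L]).** *For countable $\Gamma$, the algebra $C_r^*(\mathcal G_\Gamma)$ has a unique tracial state $\tau$, and $\tau_*\big(K_0(C_r^*(\mathcal G_\Gamma))\big)=\Gamma$.*

Section 3 proves this directly, independently of Section 2. We use the same Toeplitz extension as Li. The dilation $x\mapsto2x$ then determines the range of the trace, with no index formula and no K-theory of general semigroup C\*-algebras.

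*Deduction of the classification theorem.* The implications (1)⇒(2)⇒(3) and (1)⇒(4)⇒(5)⇒(6) are immediate. Theorem A gives (3)⇒(1). The Elliott invariant includes the pairing between tracial states and $K_0$. By Theorem B the set of values of this pairing is $\Gamma$, so (6)⇒(1). ∎

### Sources of ideas

Comparing support size with word length in a conjugacy class is familiar from simplicity proofs for metric ultraproducts of symmetric groups; see [GMZ, §5] and its references. Here we use an estimate with only an additive error, which recovers the length exactly. Elements of order three also play a central role in Nekrashevych's alternating full groups [N]. The displacement commutator in Lemma 1 is a standard trick, often attributed to Higman. The index theory and K-theory of the Toeplitz extension in Section 3 go back to [CDSS] and [JX].

## 2. Proof of Theorem A

We write $[f,g]=fgf^{-1}g^{-1}$. Elements with disjoint supports commute, and
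$$|fg|\le|f|+|g|,\qquad |fgf^{-1}|=|g|=|g^{-1}|.\tag{2.1}$$

Sliding the intervals of a $\Gamma$-set $U$ to the left gives a $\Gamma$-map $U\to[0,|U|)$. Hence $U$ can be cut into $\Gamma$-sets of any prescribed nonnegative lengths in $\Gamma$ with sum $|U|$, and any two $\Gamma$-sets of equal length are related by a $\Gamma$-map. Moreover, every $\Gamma$-map $U\to V$ extends to an element of $IE(\Gamma)$ supported in $U\cup V$: map $V\setminus U$ onto $U\setminus V$, which has the same length.

Let $T$ be the set of elements of order three in $IE(\Gamma)$. For $g\in T$, the set
$$X_g=\{x:x<gx\text{ and }x<g^2x\}$$
is a $\Gamma$-set containing exactly one point of each nontrivial orbit. Thus $\operatorname{supp}g=X_g\sqcup gX_g\sqcup g^2X_g$, and $|g|\in3\Gamma$. Conversely, for $a\in\Gamma\cap(0,\frac13]$ we can cyclically permute three adjacent intervals of length $a$. Therefore
$$\{|g|:g\in T\}=3\Gamma\cap(0,1].\tag{2.2}$$

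Suppose $|g|=r_1+\dots+r_n$ with $0\le r_i\in3\Gamma$. Cut $X_g$ into pieces of lengths $r_i/3$, and restrict $g$ to the orbits through each piece. This *splits* $g$ as a product $g_1\cdots g_n$ of elements with disjoint supports, where $g_i^3=1$ and $|g_i|=r_i$.

**Lemma 1.** *Let $g,h\in T$ with $|g|=|h|$.*

*(a) There is $f\in IE(\Gamma)$, supported in $U=\operatorname{supp}g\cup\operatorname{supp}h$, with $fgf^{-1}=h$.*

*(b) If $|g|\le\frac14$, then $g$ and $h$ are conjugate by an element of $D(\Gamma)$.*

*Proof.* (a) Choose a $\Gamma$-map $w:X_g\to X_h$. The rule $g^ix\mapsto h^iwx$, for $x\in X_g$ and $i=0,1,2$, is a $\Gamma$-map $\operatorname{supp}g\to\operatorname{supp}h$ intertwining $g$ and $h$. Extend it to an element $f$ supported in $U$.

(b) Since $|U|\le\frac12$, some $v\in IE(\Gamma)$ maps $U$ into its complement. Then $vf^{-1}v^{-1}$ is supported off $U$, so it commutes with $g$. Hence $[f,v]=f\cdot vf^{-1}v^{-1}$ also conjugates $g$ to $h$. ∎

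Taking $h=g^2$ in (a) gives $g=[f,g]$. So $T\subseteq D(\Gamma)$, and $T$ is exactly the set of elements of order three in $G$.

For $g,h\in T$, let $\ell_G(g,h)$ be the least $n$ such that $g$ is a product of $n$ conjugates of $h$ in $G$, or $\infty$ if there is no such $n$. This quantity is preserved by group isomorphisms.

**Lemma 2.** *If $g,h\in T$ and $|h|\le\frac14$, then*
$$\frac{|g|}{|h|}\le\ell_G(g,h)\le\frac{|g|}{|h|}+2.$$

*Proof.* The lower bound follows from (2.1).

For the upper bound, write $|g|=n|h|+r$ with $n$ a nonnegative integer and $0\le r<|h|$. Then $r\in3\Gamma$. Split $g=g_0g_1\cdots g_n$ with $|g_0|=r$ and $|g_i|=|h|$ for $i\ge1$. By Lemma 1(b), each of $g_1,\dots,g_n$ is conjugate to $h$ in $G$. If $r=0$, we are done.

Otherwise split $h=ab$ with $|a|=r$. By Lemma 1(b), $ab^{-1}$ is conjugate to $h$, and $g_0$ is conjugate to
$$a^2=(ab)(ab^{-1}).$$
So $g_0$ is a product of two conjugates of $h$, and $\ell_G(g,h)\le n+2$. ∎

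To apply Lemma 2 on both sides of $\varphi$, we need an element that is small on both sides. A commutator will provide it.

**Lemma 3.** *For each $k\in T$ there is $u\in D(\Gamma)$ such that $[u,k]\in T$ and $|[u,k]|\le\frac14$.*

*Proof.* By density, split $k=abc$ with $0<|a|=|b|\le\frac18$. Lemma 1(a) gives $f$ supported in $\operatorname{supp}a$ with $faf^{-1}=a^{-1}$, and $v$ with $vav^{-1}=b$. Then $vf^{-1}v^{-1}$ is supported in $\operatorname{supp}b$ and conjugates $b$ to $b^{-1}$. For $u=[f,v]$ we get $uku^{-1}=a^{-1}b^{-1}c$. Hence $[u,k]=a^{-2}b^{-2}=ab$. ∎

*Proof of Theorem A.* The isomorphism $\varphi$ maps $T$ onto the corresponding set $T'$ for $\Gamma'$.

Let $0<\varepsilon\le\frac14$. By (2.2) for $\Gamma'$, choose $k\in T$ with $|\varphi(k)|\le\varepsilon/2$. Let $h=[u,k]$ be as in Lemma 3, so that $h\in T$ and $|h|\le\frac14$. Since $u\in G$, (2.1) gives
$$|\varphi(h)|=\big|[\varphi(u),\varphi(k)]\big|\le2|\varphi(k)|\le\varepsilon.$$

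For $g\in T$, put $\ell=\ell_G(g,h)=\ell_{G'}(\varphi(g),\varphi(h))$. By Lemma 2, both $|g|/|h|$ and $|\varphi(g)|/|\varphi(h)|$ lie in $[\ell-2,\ell]$. Setting $\rho=|\varphi(h)|/|h|$, we obtain
$$\big|\,|\varphi(g)|-\rho|g|\,\big|\le2\varepsilon\qquad\text{for all }g\in T.$$
By (2.2) and density, both $|g|$ and $|\varphi(g)|$ have supremum $1$ over $T$. Hence $|1-\rho|\le2\varepsilon$, and therefore
$$\big|\,|\varphi(g)|-|g|\,\big|\le4\varepsilon.$$
As $\varepsilon$ was arbitrary, $|\varphi(g)|=|g|$.

Now (2.2) gives $3\Gamma\cap(0,1]=3\Gamma'\cap(0,1]$. By division with remainder, a dense subgroup of $\mathbb R$ is generated by its elements in $(0,1]$. So $3\Gamma=3\Gamma'$, and $\Gamma=\Gamma'$. ∎

**Remark.** For $G=IE(\Gamma)$, that is, for (2)⇒(1), Lemmas 1(b) and 3 can be omitted. Using Lemma 1(a), the proof of Lemma 2 works for every $h\in T$. So $L(h)=\max_{g\in T}\ell_G(g,h)$ lies between $1/|h|$ and $1/|h|+2$, and
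$$|g|=\lim_{\substack{h\in T\\ L(h)\to\infty}}\frac{\ell_G(g,h)}{L(h)}\qquad(g\in T).$$
The right side refers only to the abstract group, and its values generate $3\Gamma$.

## 3. Proof of Theorem B

We use continuity of K-theory, the six-term exact sequence and its naturality, and two further textbook facts.

**(PV)** [B, §10.2]. If $\alpha$ is an automorphism of a C\*-algebra $C$ with $K_1(C)=0$, there is an exact sequence
$$0\to K_1(C\rtimes_\alpha\mathbb Z)\to K_0(C)\xrightarrow{1-\alpha_*}K_0(C)\to K_0(C\rtimes_\alpha\mathbb Z)\to0,$$
in which the map to $K_0(C\rtimes_\alpha\mathbb Z)$ is induced by inclusion. This is a case of the Pimsner–Voiculescu sequence.

**(Torus)** The ring $K^*(\mathbb T^d)$ is the exterior algebra over $\mathbb Z$ on the classes in $K^1$ of the $d$ coordinate functions. This follows from Bott periodicity and the Künneth formula [A].

### Setup

Let $\Lambda$ be a subgroup of $\Gamma$ containing $1$, not necessarily dense. Put $p_a=1_{[a,\infty)}$. Inside the bounded functions on $\mathbb R$, define
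$$B_\Lambda=\overline{\operatorname{span}}\{p_a:a\in\Lambda\},\qquad J_\Lambda=\overline{\operatorname{span}}\{p_a-p_b:a,b\in\Lambda\}.$$
Then $J_\Lambda$ is the kernel of evaluation at $+\infty$ on $B_\Lambda$.

The group $\Lambda$ acts by translation. We write $u_a$ for the implementing unitaries, so $u_ap_bu_a^*=p_{a+b}$. Since $\Lambda$ is abelian, full and reduced crossed products agree. With $I_\Lambda=J_\Lambda\rtimes\Lambda$, we have an exact sequence
$$0\to I_\Lambda\to B_\Lambda\rtimes\Lambda\to C^*(\Lambda)\to0.\tag{3.1}$$

Put $e=1_{[0,1)}$ and $A_\Lambda=eI_\Lambda e$. The map $1_{[a_+,b_-]}\mapsto1_{[a,b)}$ identifies $C_0(\mathbb R_\Gamma)$ with $J_\Gamma$. It therefore identifies $C_r^*(\mathcal G_\Gamma)$ with the corner $A_\Gamma$.

Let $E:I_\Lambda\to J_\Lambda$ be the canonical conditional expectation, and let $e_n=1_{[-n,n)}$. By translation invariance,
$$\operatorname{Tr}(x)=\int_{\mathbb R}E(x)(t)\,dt$$
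is a bounded trace on each corner $e_nI_\Lambda e_n$. These corners increase and have dense union, so we get a homomorphism $\operatorname{Tr}_*:K_0(I_\Lambda)\to\mathbb R$. The restriction of $\operatorname{Tr}$ to $A_\Lambda$ is a tracial state $\tau$.

### Uniqueness of the trace

The algebra $A_\Gamma$ is the closed span of the elements $1_Uu_a$, where $U$ and $U-a$ are $\Gamma$-intervals. Let $\sigma$ be a tracial state on it. If $a\ne0$ and $|U|<|a|$, then
$$\sigma(1_Uu_a)=\sigma(1_Uu_a1_U)=0.$$
By subdividing $U$, we get $\sigma(1_Uu_a)=0$ whenever $a\neq0$.

The element $1_Uu_a$ is a partial isometry from $1_{U-a}$ to $1_U$. Hence $\sigma(1_U)=m(|U|)$ for a nonnegative additive function $m$ on $\Gamma\cap[0,1]$ with $m(1)=1$. For $t,s\in\Gamma\cap(0,1]$,
$$\lfloor t/s\rfloor\,m(s)\le m(t)\le(\lfloor t/s\rfloor+1)\,m(s).$$
Taking $t=1$ shows that $m(s)/s\to1$ as $s\to0$. The same inequalities then give $m(t)=t$ for all $t$. Thus $\sigma=\tau$.

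### The range of the trace

The projections $1_{[0,t)}$ show that $\Gamma\subseteq\tau_*K_0(A_\Gamma)$.

For the reverse inclusion, note that $A_\Gamma$ is the closure of the directed union of the $A_\Lambda$ with $\Lambda$ finitely generated. On $K_0(A_\Lambda)$, the map $\tau_*$ factors through $\operatorname{Tr}_*$. By continuity it suffices to prove
$$\operatorname{Tr}_*K_0(I_\Lambda)\subseteq\Lambda\tag{3.2}$$
when $\Lambda$ has a finite $\mathbb Z$-basis $a_1,\dots,a_d$. We may take all $a_i>0$.

**Step 1: the index map $\partial:K_1(C^*(\Lambda))\to K_0(I_\Lambda)$ of (3.1) is onto.**

Any finite set of the projections $p_a$ spans a finite-dimensional commutative algebra, and their classes form a basis of its $K_0$-group. So $K_1(B_\Lambda)=0$, and $K_0(B_\Lambda)$ is free abelian on the classes $[p_a]$. That is,
$$K_0(B_\Lambda)=R:=\mathbb Z[t_1^{\pm1},\dots,t_d^{\pm1}],$$
where $[p_0]=1$ and translation by $a_i$ is multiplication by $t_i$.

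Form the crossed product one generator at a time. Multiplication by $1-t_j$ is injective on $R/(1-t_1,\dots,1-t_{j-1})$. By (PV) and induction, the algebra obtained after $j$ steps has $K_1=0$ and $K_0=R/(1-t_1,\dots,1-t_j)$, with the quotient map induced by the inclusion of $B_\Lambda$.

Thus $K_0(B_\Lambda\rtimes\Lambda)=\mathbb Z[p_0]$. This group injects into $K_0(C^*(\Lambda))$, because $[p_0]$ maps to $[1]$, which has infinite order. By exactness, $\partial$ is onto.

**Step 2: the homomorphism $\psi=\operatorname{Tr}_*\circ\,\partial$ takes values in $\Lambda$.**

Identify $C^*(\Lambda)$ with $C(\mathbb T^d)$, with coordinate functions $u_{a_i}$. By (Torus), its $K_1$-group is generated by the products
$$x=[u_{a_{i_1}}]\wedge\dots\wedge[u_{a_{i_k}}],\qquad k\text{ odd}.$$

Suppose $k=1$. For $0<a\in\Lambda$, the element $v=u_ap_0+1-p_0$ is an isometry in the unitization of $B_\Lambda\rtimes\Lambda$. It lifts the standard representative of $[u_a]$, and $1-vv^*=1_{[0,a)}$. So $\partial[u_a]=-[1_{[0,a)}]$, and $\psi([u_a])=-a\in\Lambda$.

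Suppose $k\ge3$. Dilation by $2$ defines an endomorphism $\delta$ of the extension (3.1), given by
$$\delta(p_au_b)=p_{2a}u_{2b}.$$
It doubles lengths, so $\operatorname{Tr}\circ\,\delta=2\operatorname{Tr}$ on each corner $e_nI_\Lambda e_n$. By naturality of $\partial$, we have $\psi(\delta_*x)=2\psi(x)$.

On the quotient, $\delta$ squares each coordinate function of $\mathbb T^d$. It therefore doubles each class $[u_{a_i}]$, so $\delta_*x=2^kx$. Hence $2^k\psi(x)=2\psi(x)$, which forces $\psi(x)=0$.

Steps 1 and 2 give (3.2), and Theorem B follows. ∎
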